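\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{A short proof of Jakobson's Theorem\\ near saddle-node bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\newcommand{\ga}{\gamma}
\newcommand{\pg}{\partial_\gamma}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\SR}{\mathrm{(SR)}}
\newcommand{\LD}{\mathrm{(LD)}}

\begin{document}
\maketitle

\begin{abstract}
We consider families of unimodal maps with negative Schwarzian derivative in which a once renormalizable map undergoes a saddle-node bifurcation. Homburg and Young proved that the parameters with an absolutely continuous invariant measure of maximal support have positive, but not full, density at the bifurcation. We give a short proof under the same hypotheses. Parameters are excluded by one rule, which compares successive closest returns of the critical point and ignores the time between them. The argument needs no embedding flows, binding periods or large deviation estimates.
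\end{abstract}

\section{Introduction}

\subsection{Background}

Jakobson \cite{jak} showed that logistic maps have an absolutely continuous invariant probability measure (a.c.i.m.) for a set of parameters of positive measure. The method of Benedicks and Carleson \cite{bc} extends this to generic unfoldings of Misiurewicz maps, see \cite{ms}. Near a saddle-node there is a new obstacle: orbits spend arbitrarily long times, without expanding, near the periodic orbit that has vanished.

The work of D\'{\i}az, Rocha and Viana \cite{drv} yields a set of positive density at the bifurcation for which there are a.c.i.m.'s on small periodic intervals. Homburg and Young \cite{hy} obtained measures with the largest possible support, and Costa \cite{cos} proved an analogous result for saddle-node horseshoes. The proof in \cite{hy} embeds the local dynamics in flows and replaces the maps by induced maps with a growing number of discontinuities. It then carries out the Benedicks--Carleson induction, in the form given by Luzzatto \cite{luz}, uniformly for these maps. That the density is not full is taken from \cite{hy0}.

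We reprove the theorem of \cite{hy}, including the parameter exclusion and the upper density bound. From \cite{hy} we keep the plan of working in a sequence of parameter windows next to Misiurewicz maps. Several other ingredients have precedents. Lemma~\ref{pull} is a quantitative form of the argument of Bruin, Rivera-Letelier, Shen and van Strien \cite{brss} that large derivatives imply backward contraction. Surrounding each bad parameter by an interval of bounded distortion goes back to Tsujii \cite{tsu}. Gao and Shen \cite{gs} combine estimates of these two kinds in their extension of Jakobson's Theorem, which concerns a base map without neutral cycles. Excluding parameters scale by scale is familiar from the work of Lyubich \cite{lyu} and Avila and Moreira \cite{am} on the quadratic family, where it rests on complex methods.

\subsection{Assumptions and statement of the main result}

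Let $\{f_\ga\}$ be a family of $C^3$ maps of $[0,1]$ with negative Schwarzian derivative and a single critical point $c$, where $D^2f_\ga(c)<0$. Both endpoints are mapped to $0$, which is hyperbolic repelling. The functions $f_\ga$, $Df_\ga$, $D^2f_\ga$ are $C^1$ in $\ga$; that is, they and their $\ga$-derivatives are continuous in $(x,\ga)$. The family {\em unfolds a saddle-node} if $f_0$ has a point $a$ of period $q$ with
\[
Df_0^q(a)=1,\qquad D^2f_0^q(a)\cdot \pg f^q_\ga(a)\big|_{\ga=0}>0 .
\]
By the chain rule these conditions pass to the minimal period and to every point of the orbit $\Oc(a)$. We take $q$ minimal.

A map $f$ is {\em renormalizable} with period $n\ge2$ if some interval $J\ni c$ satisfies $f^n(J)\subset J$ and $f^j(J)\cap J=\emptyset$ for $0<j<n$. It is {\em once renormalizable} if there is exactly one such $n$. Lebesgue measure is written $|\cdot|$.

\begin{main}[Homburg and Young]\label{existence}
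Suppose that $\{f_\ga\}$ unfolds a saddle-node and that $f_0$ is once renormalizable. Let $\Gamma$ be the set of $\ga$ for which $f_\ga$ has an a.c.i.m.\ with support $[f_\ga^2(c),f_\ga(c)]$. Then
\[
0<\liminf_{\ga^*\searrow0}\frac{|\Gamma\cap(0,\ga^*)|}{\ga^*}
\le\limsup_{\ga^*\searrow0}\frac{|\Gamma\cap(0,\ga^*)|}{\ga^*}<1 .
\]
\end{main}

The exclusion rule is that each new closest return of $c$ must stay at distance at least $\sigma^{11/10}$ from $c$, where $\sigma$ is the previous record. Since time does not occur in this rule, the long passages cost nothing. Two observations keep the estimates short. The visits of the critical orbit to a neighborhood of $c$ form a tree along which derivatives grow, and this gives summability (Proposition~\ref{growth}). Moreover, the distortion in the parameter is a sum of nonlinearities in phase space, each bounded by the Koebe principle (Proposition~\ref{motion}).

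We quote only classical facts about individual maps, stated as Theorems~\ref{singer}, \ref{mane} and~\ref{acim}. The parameters we construct are shown to satisfy a summability condition, which suffices for Theorem~\ref{existence}. We do not derive the Collet--Eckmann condition used in \cite{hy}, nor do we treat the separate theorem on intermittent time series proved there.

\section{The saddle-node: local estimates}

Translate so that $c=0$. We take $\ga\ge0$ small and write
\[
f=f_\ga,\quad F=f^q,\quad c_n=f^n(0),\quad D_n=Df^n(c_1),\quad B(\rho)=(-\rho,\rho).
\]
The letter $C$ denotes positive constants that depend only on the family and on the points $e,b,r,w,z,u$ fixed below. In particular they do not depend on $\ga$, nor on the numbers $l$ and $\delta$ introduced later. We write $A\asymp A'$ if $1/C\le A/A'\le C$. The assumptions give
\begin{equation}\label{basic}
|Df(x)|\asymp|x|,\quad |f(x)-c_1|\asymp x^2,\quad |\pg f|\le C,\quad |\pg Df|\le C|Df| ,
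\end{equation}
the last because $\pg Df(0)=0$ and $\pg D^2f$ is bounded. As long as $D_{n-1}\neq0$, the chain rule gives
\begin{equation}\label{chain}
\pg c_n=D_{n-1}\sum_{j=0}^{n-1}\frac{\pg f(c_j)}{D_j}.
\end{equation}

\begin{theorem}[Minimum principle and Singer's theorem, {\cite[\S II.6]{ms}}]\label{singer}
If an iterate $g$ of $f$ has no critical point in a compact interval, then the minimum of $|Dg|$ on that interval is attained at an endpoint. Every periodic orbit of $f$ with multiplier in $[-1,1]$ attracts the critical point.
\end{theorem}

Thus all periodic orbits of $f_0$ other than $\Oc(a)$ are hyperbolic repelling.

\begin{lem}\label{sides}
On either side of a point of $\Oc(a)$, the map $F_0=f_0^q$ has a critical point before it has another fixed point.
\end{lem}

\begin{pf}
Otherwise $F_0$ is increasing, without interior critical or fixed points, on an interval joining that point to a fixed point $x$ (possibly on the boundary). If this interval is on the attracting side, then $DF_0(x)\ge1$. So $DF_0\ge1$ on the interval by the minimum principle, which is false near the saddle-node. If it is on the repelling side, then $x$ attracts its interior. Hence $x\in\Oc(a)$ and the interval is on the attracting side of $x$, which we have just excluded.
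\end{pf}

The first critical point of $F_0$ on the attracting side of $a$ is mapped to $0$ by some $f_0^j$, $j<q$. Replace $a$ by $f_0^j(a)$, and reflect the coordinate if necessary. Then $a>0$, and if $\beta$ is the first critical point of $F_0$ to the right of $a$,
\[
DF_0>0\ \text{ on }(0,\beta),\qquad F_0(x)>x\ \text{ on }[0,\beta]\setminus\{a\},\qquad \pg F(a)>0 .
\]
For $x>0$ let $x'<0$ be its {\em mirror point}, defined by $f_0(x')=f_0(x)$. Under $F_0$, the points of $f_0^j([a',a])$ converge to $f_0^j(a)$. So these intervals are disjoint for $0\le j<q$.

Fix $e\in(a,\beta)$. Fix $b>a$ so close to $a$ that $F_0^2(b)<e$ and that $V=(b',b)$ satisfies
\begin{equation}\label{disj}
f^j(\bar V)\cap\bar V=\emptyset\qquad(0<j<q)
\end{equation}
for all small $\ga$. Avoiding a countable set, we also arrange that $f_0$ never maps $b$ to a fixed point. On $\bar V$ the map $F$ has a minimum at $0$, and $|DF(x)|\asymp|x|$. Finally fix $r>0$ so that, for all small $\ga$,
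\[
B(r)\subset[a',a],\qquad r<F(0),\qquad F(B(r))\subset[F(0),F^2(0)].
\]
On $[r,e]$ we have $DF\asymp1$, and
\[
\Delta(x):=F(x)-x\asymp\ga+(x-a)^2 .
\]
So for $\ga>0$, a point of $V$ is mapped by $F$ to the right of $r$, and then moves to the right until it leaves $V$.

\begin{lem}\label{passage}
Let $\ga>0$, $k\ge1$ and $x,F(x),\dots,F^{k-1}(x)\in V$. Then
\[
DF^{k-1}\asymp\frac{\Delta(F^k(x))}{\Delta(F(x))}\ \text{ on }[F(x),F^2(x)],\qquad
k-1\asymp\int_{F(x)}^{F^k(x)}\frac{dy}{\Delta(y)}\le C\ga^{-1/2}.
\]
\end{lem}

\begin{pf}
The intervals $[F^j(x),F^{j+1}(x)]$, $1\le j\le k$, have disjoint interiors and lie in $[r,e]$, where $\log DF$ is uniformly Lipschitz. Hence $F^{k-1}$ maps the first onto the last with bounded distortion. This is the first estimate. For $y$ in one of these intervals, say $[v,F(v)]$, we have
\[
\Delta(y)=(F(y)-F(v))+(F(v)-y)\asymp\Delta(v).
\]
So each interval contributes an amount $\asymp1$ to the integral.
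\end{pf}

\begin{prop}\label{first}
Fix $u\in(a,b)$. For every large $l$ there is a parameter interval $P_l$ on which $c_q<c_{2q}<\dots<c_{lq}$, and which $\ga\mapsto c_{lq}$ maps diffeomorphically onto $[u,b]$. On $P_l$,
\[
\ga\asymp l^{-2},\qquad \pg c_{lq}\asymp l^3,\qquad |D_{lq-1}|\asymp1,\qquad \sum_{j<lq}|D_j|^{-1}\le Cl^3,
\]
and $|DF^l(x)|\asymp|x|$ for $x\in B(r)$.
\end{prop}

\begin{pf}
Let $\ga_l>0$ be the first parameter with $\max_{k\le l}c_{kq}=b$. By Lemma~\ref{passage} it exists, and $\ga_l\le Cl^{-2}$. On $[0,\ga_l]$ the points $c_{kq}$, $k\le l$, increase with $k$. Put $P_l=\{\ga\in[0,\ga_l]:c_{lq}\ge u\}$.

For $\ga\in P_l$ we have $\Delta(c_q)\asymp\Delta(c_{lq})\asymp1$. Lemma~\ref{passage} gives $l\asymp\ga^{-1/2}$ and $DF^{k-1}\asymp\Delta(c_{kq})$ on $[c_q,c_{2q}]$ for $k\le l$. Comparing with an integral as before,
\[
\sum_{k=1}^l\frac1{\Delta(c_{kq})}\asymp\int_r^b\frac{dy}{\Delta(y)^2}\asymp\ga^{-3/2}\asymp l^3 .
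\]
Since $|Df(c_j)|\asymp1$ for $1\le j\le lq$, the bounds on $D_j$ and $DF^l$ follow. Next,
\[
\pg c_{lq}=\sum_{k=1}^l\pg F(c_{(k-1)q})\,DF^{l-k}(c_{kq}),\qquad DF^{l-k}(c_{kq})\asymp\frac1{\Delta(c_{kq})} .
\]
In a fixed neighborhood of $a$ we have $\pg F\asymp1$. The terms from outside that neighborhood are bounded in number and in size. Hence $\pg c_{lq}\asymp l^3$. As $c_{lq}<a$ at $\ga=0$ and $c_{lq}=b$ at $\ga_l$, the set $P_l$ is an interval with the stated image.
\end{pf}

\begin{lem}\label{density}
Let $A_l\subset P_l$, $l\ge l_0$, be disjoint measurable sets with $|A_l|\ge\epsilon l^{-3}$ for some $\epsilon>0$. Then $\bigcup A_l$ has positive lower density at $0$.
\end{lem}

\begin{pf}
The interval $(0,\ga^*)$ contains $A_l$ for all $l\ge C/\sqrt{\ga^*}$. The sum of $l^{-3}$ over these $l$ is $\asymp\ga^*$.
\end{pf}

\section{The saddle-node: global analysis}

In this section we follow orbits after they leave $V$. We find windows in $P_l$ where $f$ is expanding away from the critical point, and others where it has a periodic attractor.

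\subsection{The unstable set}

The hypothesis on renormalization is used only in the next lemma.

\begin{lem}\label{unstable}
There are a repelling fixed point $p\notin\bar V$ of $f_0$, points $w,z\in(a,b)$ and an integer $t\ge1$ such that $f_0^t(w)=p$ and $f_0^t(z)=0$. The derivative $Df_0^t$ is nonzero at $w$ and $z$, and $f_0^j(w)\notin\bar V$ for all $j\ge1$.
\end{lem}

\begin{pf}
The set $Y=\bigcup_{j\ge0}f_0^j([0,b))$ contains $[0,\beta]$. Each component of $Y$ meets $\Oc(a)$, so the components are permuted cyclically. Let $k$ be their number. Since $f_0^j(\beta)=0$ for some $0<j<q$, we have $k<q$. The interval $[0,a]$ shows that $f_0$ is renormalizable with period $q$. If $k>1$, the component containing $0$ would give a second period. Thus $Y$ is an interval. It contains $\Oc(a)$ and hence a fixed point $p$, which is repelling and lies outside $\bar V$ by (\ref{disj}).

Take an orbit from $[0,b)$ to $p$. It avoids $[a',a]$, which is attracted to $\Oc(a)$, and it avoids $b$ and $b'$. Let $w$ be its last point in $\bar V$, or the positive point with the same image.

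The backward $F_0$-orbit of $\beta$ in $(a,\beta)$ converges to $a$, and its points first hit $0$ at arbitrarily late times. Let $z<b$ be one of them whose hitting time $t$ is so large that $f_0^t(w)=p$.
\end{pf}

For small $\ga$ the points $p,w,z,w',z'$ have continuations $p_\ga,w_\ga,\dots$ satisfying the same equations. Fix $u\in(a,\min\{w,z\})$ with $F_0^t(u)<b$, and let $U=(u',u)$. For small $\ga$,
\begin{equation}\label{UV}
F(\partial V)\cap V=\emptyset,\qquad F(V\setminus U)\cap U=\emptyset,\qquad F^j(U)\subset V\quad(0\le j\le t).
\end{equation}

\begin{theorem}[Ma\~n\'e, {\cite[Theorem III.5.1]{ms}}]\label{mane}
Let $g$ be a $C^2$ interval map and $O$ an open neighborhood of its critical points. Suppose that all periodic orbits outside $O$ are hyperbolic repelling. Then there are $K>0$ and $\lambda>1$ such that $|Dg^n(x)|\ge K\lambda^n$ whenever $x,\dots,g^{n-1}(x)\notin O$.
\end{theorem}

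This applies to $f_0$ and $U$. Expansion by a fixed iterate on a compact set persists under perturbation. So there is $\lambda>1$ such that, for all small $\ga$,
\begin{equation}\label{outside}
|Df^n(x)|\ge\lambda^n/C\qquad\text{if } x,\dots,f^{n-1}(x)\notin U .
\end{equation}

\begin{lem}\label{spread}
For each $\eta>0$ there is $N(\eta)$ with the following property, for all small $\ga\ge0$. Let $J$ be an interval with $|J|\ge\eta$ containing a point $x$ with $f^j(x)\notin V$ for $1\le j\le N(\eta)$. Then for some $1\le s\le N(\eta)-t$, the interval $f^s(J)$ contains a component of $V\setminus\bar U$. Consequently $f^{s+t}(J)$ contains $0$ and $p_\ga$.
\end{lem}

\begin{pf}
By (\ref{basic}) and (\ref{outside}), the first $s\ge1$ for which $f^s(J)$ meets $U$ is bounded in terms of $\eta$. If $N(\eta)$ exceeds this bound by $t$, then $f^s(J)$ also contains the point $f^s(x)\notin V$. So it contains a component of $V\setminus\bar U$, and with it either $w_\ga,z_\ga$ or $w'_\ga,z'_\ga$.
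\end{pf}

\subsection{Windows between Misiurewicz maps}

\begin{prop}\label{windows}
Let $0<\delta<r$. There are $\epsilon>0$ and, for all large $l$, disjoint compact intervals $W_l\subset P_l$ with $|W_l|\ge\epsilon l^{-3}$, and integers $n_0=n_0(l)>lq$, such that:
\begin{enumerate}
\item[\rm(W1)] At the endpoints of $W_l$, $c_j\notin B(r)$ for all $j\ge1$.
\item[\rm(W2)] On $W_l$, the only $j\in[1,n_0]$ with $c_j\in V$ are $q,2q,\dots,lq$. In particular $c_j\notin B(r)$ for $1\le j\le n_0$. Moreover
\[
|D_{n_0}|\ge\delta^{-5},\qquad \sum_{j\le n_0}|D_j|^{-1}\le Cl^3,\qquad
\Big|\sum_{j\le n_0}\frac{\pg f(c_j)}{D_j}\Big|\ge\frac{l^3}C .
\]
\item[\rm(W3)] On $W_l$, each of $[0,\delta)$ and $(-\delta,0]$ has an image under some $f^j$, $1\le j\le n_0$, that contains both $0$ and $p_\ga$.
\end{enumerate}
\end{prop}

\begin{pf}
Take $N\ge q$ large, depending on $\delta$, and put $n_0=lq+N$. Apply Lemma~\ref{spread} to $f_0$ and short intervals $[w,w+\eta]$. It gives points $w^*$, arbitrarily close to $w$, that are mapped to $w$ or $w'$ by a positive iterate. They differ from $w$, which never returns to $V$. Choose one with $w<w^*<b$ and
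\[
f_0^j([w,w^*])\cap\bar V=\emptyset\qquad(1\le j\le N).
\]
The orbits of $w$ and $w^*$ end at $p$, so they are finite and avoid $[a',a]$. For small $\ga$ they have continuations that avoid $B(r)$.

Let $W_l\subset P_l$ be bounded by a parameter where $c_{lq}=w_\ga$ and one where $c_{lq}=w^*_\ga$. Then (W1) holds, and $|W_l|\ge|w^*-w|/(Cl^3)$ for large $l$ by Proposition~\ref{first}. The range of $c_{lq}$ on $W_l$ converges to $[w,w^*]$. So for large $l$ we have $c_j\notin V$ for $lq<j\le n_0$. This proves the first claim of (W2). It also shows that the windows are disjoint, since $l+1$ is the time at which the $F$-orbit of $0$ leaves $V$.

By (\ref{outside}), $|D_j|\ge\lambda^{j-lq}/C$ for $lq\le j\le n_0$. Hence $|D_{n_0}|\ge\delta^{-5}$ if $N$ is large, and these indices contribute at most $C$ to the sums in (W2). The indices $j<lq$ are covered by Proposition~\ref{first} and (\ref{chain}).

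Finally, $F^l$ maps each interval in (W3) onto an interval of length $\asymp\delta^2$ containing $c_{lq}$. For $N$ large, Lemma~\ref{spread} gives (W3).
\end{pf}

\subsection{Expansion away from the critical point}

We need the following forms of the Schwarz lemma and the Koebe principle. They are standard, and we include the proof. For an interval $O=(\alpha_1,\alpha_2)$ put $\pi_O(x)=1/(x-\alpha_1)+1/(\alpha_2-x)$.

\begin{lem}\label{koebe}
Let an iterate $g$ of $f$ map an open interval $T\ni y$ diffeomorphically onto $O$. Then
\[
|Dg(y)|\,\pi_O(g(y))\ge\pi_T(y).\tag{K0}
\]
If $O=B(R)$ and $|g(y)|\le R/2$, then
\begin{align}
|Dg|&\ge|Dg(x)|/16\quad\text{on }[x,y],\text{ for every }x\in T,\tag{K1}\\
\mathrm{dist}(y,\partial T)&\ge R/(4|Dg(y)|),\tag{K2}\\
|D^2g(y)|&\le4|Dg(y)|^2/R.\tag{K3}
\end{align}
\end{lem}

\begin{pf}
Since $g^{-1}$ has nonnegative Schwarzian derivative, $h=|Dg\circ g^{-1}|^{1/2}$ is concave on $O$. Rescale $T$ so that $h(g(y))=1$, and let $\theta=h'(g(y))$. Then $0<h(g(y)+s)\le1+\theta s$. A component of $O\setminus\{g(y)\}$ of length $L$ has a preimage of length $\int h^{-2}\ge L/(1\pm\theta L)$, with opposite signs for the two components. Adding reciprocals gives (K0), which implies (K2). In the case $O=B(R)$, positivity of $1+\theta s$ gives $|\theta|\le2/R$, which is (K3). It follows that $h\le4$ on $O$, and concavity gives (K1).
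\end{pf}

Write $x_j=f^j(x)$, and let $O\ni x_n$ be an open interval in the interior of the phase space. Pull $O$ back along the orbit one step at a time. Each step is a diffeomorphism unless the current interval contains $c_1$. So either $f^n$ maps an interval containing $x$ diffeomorphically onto $O$, or
\begin{equation}\label{fail}
\begin{array}{l}
\text{for some $0\le j<n$, the map $f^{n-j-1}$ sends an interval}\\
\text{containing $c_1$ and $x_{j+1}$ diffeomorphically onto $O$.}
\end{array}
\end{equation}

\begin{prop}\label{expansion}
Let $\ga\in W_l$ and $x_0,\dots,x_{n-1}\notin B(\delta)$. Then
\[
\sum_{j=0}^n|Df^j(x)|^{-1}\le Cl^3/\delta .
\]
If also $x_n\in B(r)$, then $|Df^n(x)|\ge1/C$.
\end{prop}

\begin{pf}
For $x\in U$, let $k$ be least with $F^k(x)\notin V$, and let $n>kq$ be least with $x_n\in U$. Call $x_0,\dots,x_n$ an {\em excursion}. Note that $x_1,\dots,x_{n-1}\notin B(r)$. We claim that there is a uniform $\mu>1$ such that every excursion with $x\notin B(\delta)$ satisfies
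\begin{equation}\label{excursion}
|Df^n(x)|\,\pi_V(x_n)\ge\mu\,\pi_V(x).
\end{equation}

Suppose that (\ref{fail}) occurs for $O=V$, and put $m=n-j$. The $f$-preimage of the interval in (\ref{fail}) is an interval $T'$ containing $0$ and $x_j$. It satisfies $f^m(T')\subset V$ and $0\notin f^s(T')$ for $1\le s<m$.

If $m>n_0$, then (W3) forces $T'\subset B(\delta)$, contrary to $x_j\notin B(\delta)$.

If $m\le n_0$, then $c_m\in V$ and (W2) give $m\in\{q,\dots,lq\}$. The interval $f^{m-q}(T')$ contains $c_{m-q}\in V$ and is mapped into $V$ by $F$. By (\ref{UV}) it lies in $V$, and its point $x_{n-q}$ lies in $U$. The choice of $n$ gives $n-q<kq$, and then $n-q$ is a multiple of $q$ by (\ref{disj}). Hence $n\le kq$, again a contradiction.

Thus $f^n$ maps an interval $T\ni x$ diffeomorphically onto $V$. By (\ref{UV}) we have $n>t$, so $T\subset(z'_\ga,z_\ga)$. This interval stays in a fixed compact part of $V$. Therefore $\pi_T(x)\ge\mu\pi_V(x)$, and (K0) gives (\ref{excursion}).

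On such an excursion, Lemma~\ref{passage} gives
\[
k\le C\ga^{-1/2},\qquad |Df^j(x)|\ge\delta\ga/C\quad(j\le kq),\qquad |Df^{kq}(x)|\ge\delta/C .
\]
After time $kq$, (\ref{outside}) applies. So the sum of $|Df^j(x)|^{-1}$ over the excursion is at most $C\ga^{-3/2}/\delta\le Cl^3/\delta$. The same holds if the excursion is unfinished.

An orbit as in the proposition consists of a piece outside $U$ followed by consecutive excursions, the last possibly unfinished. Since $\pi_V\asymp1$ on $U$, (\ref{outside}) and (\ref{excursion}) show that the derivative is at least $\mu^i/C$ on first entering $U$ and completing $i\ge0$ excursions. Summing over $i$ gives the first estimate. A point of $B(r)$ can occur only at one of these moments, which gives the second.
\end{pf}

\subsection{Periodic attractors}

\begin{prop}\label{sinks}
The complement of $\Gamma$ contains a set of positive lower density at $0$.
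\end{prop}

\begin{pf}
Fix a small $\epsilon>0$, and let $A_l=\{\ga\in P_l:|c_{lq}-z|\le\epsilon^2\}$. By Proposition~\ref{first}, $|A_l|\ge\epsilon^2/(Cl^3)$. These sets are disjoint, because $F$ moves $[z-\epsilon^2,z+\epsilon^2]$ entirely to the right of itself.

For $\ga\in A_l$ and $l$ large, $g=f^t\circ F^l$ satisfies $|g(0)|\le C\epsilon^2$, and $|Dg(x)|\le C|x|$ on $B(r)$. For small $\epsilon$, it is therefore a contraction of $[-\epsilon,\epsilon]$ into itself. So $f(B(\epsilon))$, a neighborhood of $c_1$ in the range of $f$, is attracted to a periodic orbit. By Poincar\'e recurrence it has measure zero for every a.c.i.m. Thus $c_1$ is not in the support, and $\ga\notin\Gamma$. Now apply Lemma~\ref{density}.
\end{pf}

\section{Parameter values with slow recurrence}

Fix $\delta$ small and work in one window $W_l$ with $l$ large. Since the constants $C$ do not depend on $\delta$, they can be absorbed by any fixed negative power of a number $\rho\le\delta$. We do this finitely many times without comment. Put
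\[
d_n=|c_n|,\qquad \sigma_n=\min\{\delta,d_1,\dots,d_{n-1}\}.
\]
A time $n\ge1$ is a {\em visit} if $d_n<\delta$.

\begin{defn}
A time $n\ge1$ is a {\em jump} if $d_n<\sigma_n^{11/10}$. Let $\Omega_l$ be the set of $\ga\in W_l$ that have no jump.
\end{defn}

We also use a relaxed slow recurrence condition and a large derivative condition:
\begin{align*}
\SR_n:&\qquad d_j\ge\tfrac18\sigma_j^{11/10}\quad\text{for }1\le j\le n;\\
\LD_n:&\qquad |D_{j-1}|\ge d_j^{-2}\quad\text{for all }1\le j\le n\text{ with }c_j\in B(r).
\end{align*}

\subsection{Expansion}

\begin{lem}\label{pull}
Let $0<\rho\le\delta$ and $R=\rho^{3/4}$. Suppose that the orbit of $y$ first enters $B(\rho)$ at time $k$.
\begin{enumerate}
\item[\rm(i)] If $\LD_k$ holds, then $f^k$ maps an interval $T\ni y$ diffeomorphically onto $B(R)$.
\item[\rm(ii)] If $\LD_{k+1}$ holds and $y\in f(B(\rho))$, then $|Df^k(y)|\ge\rho^{-5/4}/C$.
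\end{enumerate}
\end{lem}

\begin{pf}
(i) Otherwise (\ref{fail}) gives $j<k$ such that $f^{k-j-1}$ maps an interval containing $c_1$ and $y_{j+1}=f^{j+1}(y)$ diffeomorphically onto $B(R)$. Then $c_{k-j}\in B(R)$, so $|D_{k-j-1}|\ge R^{-2}$. By (K1),
\[
|y_{j+1}-c_1|\le32R^3=32\rho^{9/4}.
\]
Hence $|y_j|\le C\rho^{9/8}<\rho$, contrary to the choice of $k$.

(ii) If $c_1\in T$, then $c_{k+1}\in B(R)$, and (K1) gives $|Df^k(y)|\ge|D_k|/16\ge R^{-2}/16$. If $c_1\notin T$, then $\mathrm{dist}(y,\partial T)\le C\rho^2$, and (K2) gives $|Df^k(y)|\ge R/(C\rho^2)$.
\end{pf}

\begin{prop}\label{growth}
Condition $\SR_n$ implies $\LD_n$ and
\[
\sum_{\text{\rm visits }j\le n}|D_j|^{-1/2}\le2\delta^{3/2}.
\]
\end{prop}

\begin{pf}
We prove $\LD_n$ by induction, together with the bound $|D_j|\ge\delta^{-3}$ at visits. Only times with $c_n\in B(r)$ matter, and for these $n>n_0$. There are three cases.

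{\em There is no visit before $n$.} Then (W2) and Proposition~\ref{expansion} give $|D_{n-1}|\ge\delta^{-5}/C$, while $d_n\ge\delta^{11/10}/8$. So $|D_{n-1}|\ge d_n^{-2}$ and $|D_n|\ge\delta^{-3}$.

{\em There is an earlier visit, but $n$ is not a visit.} Let $m<n$ be the last visit. Proposition~\ref{expansion} gives $|D_{n-1}|\ge|D_m|/C\ge\delta^{-3}/C\ge d_n^{-2}$.

{\em The time $n$ is a visit other than the first.} Let $\rho$ be the smallest of the numbers $\delta,\delta/2,\delta/4,\dots$ such that $B(\rho)$ contains both $c_n$ and some $c_m$ with $1\le m<n$. Take the largest such $m$. By minimality, $d_n\ge\rho/2$ or $\sigma_n\ge\rho/2$. In both cases $\SR_n$ gives $d_n\ge\rho^{11/10}/C$. Apply Lemma~\ref{pull}(ii) to $y=c_{m+1}$; this requires only $\LD_{n-m}$. We obtain
\[
|D_{n-1}|\ge\rho^{-5/4}|D_m|/C .
\]
By $\LD_m$ we have $|D_m|\ge1/(Cd_m)\ge1/(C\rho)$. Hence $|D_{n-1}|\ge\rho^{-9/4}/C\ge d_n^{-2}$, because $9/4>22/10$. Also
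\begin{equation}\label{gain}
|D_n|\ge\rho^{11/10-5/4}|D_m|/C\ge\rho^{-1/10}|D_m| .
\end{equation}
This completes the induction.

In the last case the pair $(m,\rho)$ determines $n$, as the first time after $m$ at which the critical orbit is in $B(\rho)$. So by (\ref{gain}), the sum $\Sigma$ in the statement satisfies
\[
\Sigma\le\delta^{3/2}+\Sigma\sum_{i\ge0}(2^{-i}\delta)^{1/20}\le\delta^{3/2}+\tfrac12\Sigma .
\]
\end{pf}

\subsection{Parameter dependence}

\begin{lem}\label{transversal}
If $n>n_0$ and $\SR_{n-1}$ holds, then
\[
\sum_{j<n}|D_j|^{-1}\le Cl^3\qquad\text{and}\qquad|\pg c_n|\asymp l^3|D_{n-1}| .
\]
\end{lem}

\begin{pf}
Cut the critical orbit at $n_0$ and at the visits, and apply Proposition~\ref{expansion} to each piece. By (W2) and Proposition~\ref{growth},
\[
\sum_{n_0<j<n}|D_j|^{-1}\le\frac{Cl^3}\delta\Big(|D_{n_0}|^{-1}+\sum_{\text{visits }j<n}|D_j|^{-1}\Big)
\le\frac{Cl^3}\delta(\delta^5+4\delta^3)\le C\delta^2l^3 .
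\]
For small $\delta$, both claims now follow from (W2) and (\ref{chain}).
\end{pf}

\begin{prop}\label{motion}
Let $n$ be the first positive time with $c_n\in B(\rho)$, where $\rho\le\delta$, and let $R=\rho^{3/4}$. If $\SR_{n-1}$ holds, then
\[
\big|\pg\log d_j\big|\le\frac CR|\pg c_n|\quad(1\le j<n),\qquad
\big|\pg\log|D_{n-1}|\big|\le\frac CR|\pg c_n| .
\]
\end{prop}

\begin{pf}
Apply Proposition~\ref{growth} and Lemma~\ref{pull}(i) with $y=c_1$. For $1\le j<n$, the map $g_j=f^{n-j}$ sends an interval around $c_j$, not containing $0$, diffeomorphically onto $B(R)$. Put
\[
\kappa_j=\frac{|Dg_j(c_j)|}R=\frac{|D_{n-1}|}{R|D_{j-1}|}.
\]
Then (K2), (K3) and Lemma~\ref{transversal} give, respectively,
\[
1\le\frac1{d_j}\le4\kappa_j,\qquad
\Big|\frac{D^2g_j}{Dg_j}(c_j)\Big|\le4\kappa_j,\qquad
\sum_{j=1}^{n-1}\kappa_j\le\frac CR|\pg c_n| .
\]
By (\ref{chain}) and Lemma~\ref{transversal}, $|\pg c_j|\le Cl^3|D_{j-1}|$. Hence
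\[
|\pg c_j|/d_j\le Cl^3|D_{n-1}|/R\le C|\pg c_n|/R ,
\]
which is the first estimate.

For the second, differentiate $\log|D_{n-1}|=\sum_{k=1}^{n-1}\log|Df(c_k)|$ and use
\[
\pg c_k=\sum_{j=1}^k\pg f(c_{j-1})Df^{k-j}(c_j),\qquad
\frac{D^2g_j}{Dg_j}(c_j)=\sum_{k=j}^{n-1}\frac{D^2f}{Df}(c_k)\,Df^{k-j}(c_j).
\]
Exchanging the order of summation gives
\[
\pg\log|D_{n-1}|=\sum_{j=1}^{n-1}\Big(\frac{\pg Df}{Df}(c_j)+\pg f(c_{j-1})\,\frac{D^2g_j}{Dg_j}(c_j)\Big).
\]
By (\ref{basic}), the $j$th term is at most $C+C\kappa_j\le C\kappa_j$ in absolute value.
\end{pf}

\subsection{Measure bounds}

\begin{prop}\label{measure}
$|\Omega_l|\ge\frac12|W_l|$.
\end{prop}

\begin{pf}
For $\rho\in\{\delta,\delta/2,\dots\}$, let $X_\rho$ be the set of $\ga\in W_l$ whose first jump $n$ has $\rho/2<\sigma_n\le\rho$. These sets cover $W_l\setminus\Omega_l$. Let $\xi\in X_\rho$ have first jump $n$, so that $d_n(\xi)<\rho^{11/10}<\rho/4$. Let $\omega$ be the component of $\{\ga\in W_l:d_n(\ga)<\rho/4\}$ containing $\xi$. We claim that on $\omega$
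\begin{equation}\label{close}
\tfrac12\,d_j(\xi)\le d_j(\ga)\le2\,d_j(\xi)\qquad(1\le j<n).
\end{equation}

Consider a subinterval of $\omega$ that contains $\xi$ and on which (\ref{close}) holds. There $\SR_{n-1}$ is satisfied, and $n$ is the first positive time with $c_n\in B(\rho/4)$. By Lemma~\ref{transversal}, $c_n$ is strictly monotone there, so its total variation is at most $\rho/2$. By Proposition~\ref{motion}, each $\log d_j$, as well as $\log|D_{n-1}|$, varies by at most $C\rho^{1/4}<\log2$. So the inequalities (\ref{close}) are strict on the subinterval. By continuity they hold on all of $\omega$, and so do these conclusions.

By (W1), $\omega$ contains no endpoint of $W_l$. Hence $c_n$ maps $\omega$ diffeomorphically onto $B(\rho/4)$. The distortion is bounded, because $|\pg c_n|\asymp l^3|D_{n-1}|$.

On $\omega$, the integer $n$ is the first entry time to $B(\rho/4)$. So two intervals $\omega$ obtained from points of $X_\rho$ either are disjoint, or have the same $n$ and coincide. In particular $d_n<\rho^{11/10}$ on $X_\rho\cap\omega$, and therefore
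\[
|X_\rho\cap\omega|\le C\rho^{1/10}|\omega| .
\]
Summing over $\omega$ and then over $\rho$ gives $|W_l\setminus\Omega_l|\le C\delta^{1/10}|W_l|\le\frac12|W_l|$.
\end{pf}

\subsection{Proof of Theorem~\ref{existence}}

The last result we quote combines the existence theorem of Nowicki and van Strien \cite{nvs} with the description of the support due to Blokh and Lyubich \cite{bl}. See also \cite[\S V.1 and \S V.4]{ms}.

\begin{theorem}\label{acim}
Let $f$ be a $C^3$ unimodal map with negative Schwarzian derivative, a nondegenerate critical point $c$ and a repelling boundary fixed point. If $\sum_n|Df^n(f(c))|^{-1/2}<\infty$, then $f$ has an a.c.i.m. Its support is a finite union of intervals, lies between $f^2(c)$ and $f(c)$, and contains a neighborhood of $c$.
\end{theorem}

\begin{prop}\label{inclusion}
$\Omega_l\subset\Gamma$.
\end{prop}

\begin{pf}
Fix $\ga\in\Omega_l$, so that $\SR_n$ and $\LD_n$ hold for all $n$. Let $A=Cl^3/\delta$ be the bound in Proposition~\ref{expansion}. Along an orbit outside $B(\delta)$, that bound keeps the derivative above $1/A$. It also forces the derivative to double within $2A+1$ steps from any starting point. So the derivative grows exponentially, and $\sum_j|Df^j(x)|^{-1/2}$ is bounded over such orbit pieces by a constant depending on $A$. Cutting the critical orbit at the visits and using Proposition~\ref{growth}, we get $\sum_n|D_n|^{-1/2}<\infty$.

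Theorem~\ref{acim} gives an a.c.i.m. Its support $S$ is forward invariant and contains $f(B(\rho))$ for small $\rho$. We claim that for $\rho\le\delta$,
\[
f(B(\rho))\subset S\quad\Longrightarrow\quad f(B(2\rho))\subset S .
\]
As $B(\rho)$ has positive measure, Poincar\'e recurrence gives a point $y\in f(B(\rho))$ that enters $B(\rho)$. Let $k$ be its first entry time, and take $T$ and $R=\rho^{3/4}$ as in Lemma~\ref{pull}. By that lemma and (K1), $|Df^k|\ge\rho^{-5/4}/C$ on the part of $T$ that is mapped onto $B(R/2)$. The interval $f(B(\rho))\subset S$ contains $y$ and has length $\asymp\rho^2$. Hence $S$ contains an interval $J$ that meets $B(\rho)$ and has length at least $R/C$. Then $f(J\cup B(\rho))\subset S$ is an interval with endpoint $c_1$ and length at least $R^2/C=\rho^{3/2}/C$. It therefore contains $f(B(2\rho))$, which proves the claim.

It follows that $f(B(\delta))\subset S$. By (W3), $S$ contains an interval containing $0$ and $p_\ga$. The next two images of this interval join $p_\ga$ to $c_1$ and to $c_2$. So $S$ is the whole interval between $c_2$ and $c_1$.
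\end{pf}

By Propositions~\ref{windows} and~\ref{measure}, the sets $\Omega_l\subset P_l$ are disjoint and $|\Omega_l|\ge\frac12\epsilon l^{-3}$. Their union lies in $\Gamma$ by Proposition~\ref{inclusion}, and has positive lower density at $0$ by Lemma~\ref{density}. This is the lower bound in Theorem~\ref{existence}. The upper bound is Proposition~\ref{sinks}. \hspace*{\fill}$\square$

\end{document}
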